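\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{A pigeonhole proof of a minimum degree condition\\ for complete tripartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, He, Lo, Luo, Ma, and Zhao proved that a tripartite graph with three classes of large size $n$ and minimum degree at least $n+2(s-1)^{\frac1{s+1}}n^{1-\frac1{s(s+1)}}$ contains $K_3(s)$. We derive this from one application of the pigeonhole principle to the $\lfloor n^{1/s}\rfloor$ vertices of smallest out-degree. The proof needs neither the K\H{o}v\'ari--S\'os--Tur\'an theorem nor convexity. In the appendix we give a short proof of their result on $K_3(2)$ under a minimum partial degree condition, with the required partial degree lowered from $(1/5+\eps)n$ to $8n^{\frac56}$.
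\end{abstract}

\section{Introduction}

Tur\'an's theorem~\cite{Turan} tells us how many edges force a clique in a graph of given order. In 1975, Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES} studied the corresponding minimum degree question for multipartite graphs; see~\cite{HS,LTZ,ST} for later developments. Write $G_3(n)$ for a tripartite graph whose classes have $n$ vertices each, and $K_3(s)$ for the complete tripartite graph whose classes have $s$ vertices each. Graver (see~\cite{BES}) showed that $G=G_3(n)$ has a triangle as soon as $\delta(G)>n$, and this is sharp. The next question goes back to~\cite{BES}.

\begin{problem}\label{prob}
Given $s\ge2$, by how much must the minimum degree of $G=G_3(n)$ exceed $n$ to force a copy of $K_3(s)$?
\end{problem}

It was conjectured in~\cite{BES} that an excess of order $n^{\frac12}$ is enough for $s=2$. Bhalkikar and Zhao~\cite{BZ} corrected a calculation in~\cite{BES} and showed that the method there handles an excess of order $n^{1-1/(3s^2)}$. Chen, He, Lo, Luo, Ma, and Zhao~\cite{CHLLMZ} then lowered the exponent.

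\begin{theorem}[\cite{CHLLMZ}]\label{thm:main}
Let $s\ge2$, let $C=2(s-1)^{\frac1{s+1}}$, and let $n$ be sufficiently large. If $G=G_3(n)$ satisfies $\delta(G)\ge n+Cn^{1-\frac1{s(s+1)}}$, then $G$ contains $K_3(s)$. For $s=2$, the condition reads $\delta(G)\ge n+2n^{\frac56}$.
\end{theorem}

Independently, Di Braccio and Illingworth~\cite{DI} showed that an excess of order $n^{1-1/s}$ suffices, which confirms the conjecture. Their density increment argument is much longer, and we do not reprove their bound. As far as we know, the simplest proof of Theorem~\ref{thm:main} to date is the one in~\cite{CHLLMZ}. With $t$ denoting the excess, it takes an extremal set of $t$ vertices in one class and shows that $t^2$ edges at this set lie in at least $t$ triangles on average. It then uses convexity and averaging to fix $s$ vertices of the third class, and finishes with the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.

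In this note we give a shorter, self-contained proof. Orient the edges cyclically between the classes. In place of the set of $t$ vertices, we take the $\lfloor n^{1/s}\rfloor$ vertices of smallest out-degree in the whole graph. Such a small set has two advantages. First, almost all out-neighbors of its vertices lie outside it, and \emph{every} edge directed out of it is in at least $t$ triangles, so no averaged triangle count is needed. Second, it has at most $n$ subsets of size $s$, so the pigeonhole principle produces all of $K_3(s)$ at once.

The ingredients have precedents. Comparing out-degrees to find triangles, and counting copies of $K_{1,1,s}$, are ideas present in both~\cite{CHLLMZ} and~\cite{DI}. Inequality~\eqref{eq:common} below is the basic property of the edges called \emph{boosters} in~\cite{DI}, whose counting lemmas also allow sets as small as $n^{1/s}$. The linear estimate $\binom ds\ge d-(s-1)$ is the one behind \v{C}ul\'ik's result~\cite{Culik} on very unbalanced Zarankiewicz numbers.

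The \emph{minimum partial degree} of $G$ is the least number of neighbors that a vertex has in a class other than its own. The appendix of~\cite{CHLLMZ} proves the conjecture for $s=2$ when this number is at least $(1/5+\eps)n$, through a structural analysis of approximate blow-ups of $C_6$. The vertices of smallest out-degree also give a short proof of that result, in a stronger form.

\subsection{Notation}
The classes of $G=G_3(n)$ are $V_1,V_2,V_3$, with indices read modulo $3$. Following~\cite{CHLLMZ}, we direct the edges from $V_i$ to $V_{i+1}$. Thus a vertex $v\in V_i$ has out-neighborhood $N^+(v)\subseteq V_{i+1}$ and in-neighborhood $N^-(v)\subseteq V_{i-1}$, of sizes $d^+(v)$ and $d^-(v)$. The minimum out-degree is $\delta^+(G)$. Ties between out-degrees are broken arbitrarily. Throughout, $t=\delta(G)-n$. Since $d^-(v)\le n$, we have $t\le\delta^+(G)\le n$.

\subsection{Organization of the note}
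Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, followed by two remarks on its parameters. Appendix~\ref{sec:partial} treats the partial degree condition and is not used elsewhere.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Graver's theorem can be proved by looking at one vertex of minimum out-degree (see~\cite[Section~4]{DI}). We look at $\lfloor n^{1/s}\rfloor$ vertices instead.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $m=\lfloor n^{1/s}\rfloor$. By hypothesis, $t^{s+1}\ge 2^{s+1}(s-1)n^{s+1-1/s}$. Since $m=o(t)$ and $2^{s+1}\ge8$, for large $n$ we have $s\le m<t$ and
\begin{equation}\label{eq:size}
m(t-m)^{s+1}>4(s-1)n^{s+1}.
\end{equation}
A \emph{star} is a sequence $(y,z_1,\dots,z_s)$ in which $z_1,\dots,z_s$ are distinct out-neighbors of $y$. There are at most $3n^{s+1}$ stars. A vertex \emph{covers} a star if it is adjacent to all $s+1$ of its vertices.

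Let $A$ consist of the $m$ vertices of $G$ with smallest out-degree. Each $x\in A$ has at least $t-m$ out-neighbors $y\notin A$. For such $y$, the sets $N^-(x)$ and $N^+(y)$ lie in the same class, so
\begin{equation}\label{eq:common}
|N^-(x)\cap N^+(y)|\ge d^-(x)+d^+(y)-n\ge d^-(x)+d^+(x)-n\ge t.
\end{equation}
Hence $x$ covers at least $(t-m)\cdot t(t-1)\cdots(t-s+1)\ge(t-m)^{s+1}$ stars.

Consider the pairs formed by a star $(y,z_1,\dots,z_s)$ and a set $S$ of $s$ vertices of $A$ that cover it. A star covered by exactly $d$ vertices of $A$ is in $\binom ds\ge d-(s-1)$ pairs. Summing over all stars and using~\eqref{eq:size}, the number of pairs is at least
\[
m(t-m)^{s+1}-3(s-1)n^{s+1}>(s-1)n^{s+1}.
\]
There are at most $m^s\le n$ choices for $S$, and then at most $n^s$ choices for $(z_1,\dots,z_s)$, because $S$ determines their class. By the pigeonhole principle, some $s$ pairs differ only in $y$. These $s$ vertices $y$, together with $S$ and $\{z_1,\dots,z_s\}$, form a copy of $K_3(s)$.
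\end{proof}

\begin{remark}
The proof is valid for every $n$. Indeed, the hypothesis and $t\le n$ force $n^{1/s}\ge2^{s+1}$. Therefore $m\ge\max\{8,s\}$, $m\ge\frac89n^{1/s}$, and $n\ge64$. The last bound gives $t\ge2n^{\frac56}\ge8n^{\frac12}\ge8m$. Now~\eqref{eq:size} follows from $\frac89\left(\frac74\right)^{s+1}>4$.
\end{remark}

\begin{remark}
It is noted in~\cite{CHLLMZ} that the factor $2$ in $C$ can be lowered to $1+\eps$ for any fixed $\eps>0$ and large $n$. Our count gives this too, if one allows convexity. Take $m=\lfloor n^{1/s}\log n\rfloor$, and let $A$ be $m$ vertices in a single class among the $3m$ vertices of smallest out-degree. Each of them covers at least $(t-3m)^{s+1}$ stars, all among the $n^{s+1}$ sequences whose first vertex is in the next class and whose other vertices are in the remaining class. On average, such a sequence is covered by $\bar d\ge(1+\eps)(s-1)mn^{-1/s}$ vertices of $A$, and $\bar d\to\infty$. So the number of pairs is at least $(1-o(1))n^{s+1}\bar d^{\,s}/s!>(s-1)\binom msn^s$, and the pigeonhole principle applies as before.
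\end{remark}

\appendix
\section{A short proof under a partial degree condition}\label{sec:partial}

By~\cite[Theorem~A.1]{CHLLMZ}, for $c\ge58$ and large $n$, a copy of $K_3(2)$ is forced by $t\ge30^5c^4n^{\frac12}$ together with minimum partial degree at least $(1/5+7/c)n$. The following theorem contains this statement. The theorem of~\cite{DI} needs no partial degree condition; what we add is a short proof with small explicit constants.

\begin{theorem}\label{thm:partial}
Let $n$ be sufficiently large, let $G=G_3(n)$, and let $t=\delta(G)-n$. If $t\ge3n^{\frac12}$ and $t\cdot\delta^+(G)^3\ge1200n^3$, then $G$ contains $K_3(2)$. In particular, it suffices that $\delta(G)\ge n+3n^{\frac12}$ and the minimum partial degree is at least $8n^{\frac56}$.
\end{theorem}

Since $\delta^+(G)\ge t$, the theorem also shows that $\delta(G)\ge n+6n^{\frac34}$ suffices on its own. The idea is to apply the degree count in~\eqref{eq:common} to $4$-cycles instead of edges.

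\begin{proof}[\textbf{Proof of Theorem~\ref{thm:partial}}]
Suppose that $G$ has no $K_3(2)$. Let $m=\lfloor\delta^+(G)/4\rfloor$, which tends to infinity with $n$, and let $L$ consist of the $3m$ vertices of smallest out-degree. By symmetry, we may choose $A\subseteq L\cap V_1$ with $|A|=m$. For each $x\in A$, select exactly $m$ edges from $x$ to $V_2\setminus L$. Let $H$ be the resulting bipartite graph on $A\cup V_2$. As in~\eqref{eq:common}, we have $d^-(x)+d^+(y)\ge n+t$ in $G$ for all $x\in A$ and $y\in V_2\setminus L$.

Below, a \emph{path} means a two-edge path of $H$. A path is \emph{rich} if its three vertices have at least $t/2$ common neighbors in $V_3$.

\begin{claim}\label{cl:cycle}
Every $4$-cycle of $H$ contains a rich path.
\end{claim}

\begin{proofclaim}
The four vertices of the cycle send at least $2n+2t$ edges to $V_3$. A vertex of $V_3$ that receives $j$ of these edges is a common neighbor of $\binom j3\ge j-2$ of the four paths in the cycle. So the sizes of the common neighborhoods of these four paths sum to at least $2t$.
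\end{proofclaim}

\begin{claim}\label{cl:few}
Any two vertices are the ends of fewer than $4n/t$ rich paths.
\end{claim}

\begin{proofclaim}
Otherwise take $r=\lceil4n/t\rceil$ rich paths with the same ends, and note that $r-1<4n/t<t/2$. Their common neighborhoods in $V_3$ pairwise share at most one vertex, as $G$ has no $K_3(2)$. The union of these neighborhoods therefore has size at least $rt/2-\binom r2>rt/4\ge n$, which is impossible.
\end{proofclaim}

Exactly $P=m\binom m2$ paths have their ends in $V_2$. At most $P$ paths have their ends in $A$, since two vertices of $A$ have at most $m$ common neighbors in $H$. By Claim~\ref{cl:cycle}, every $4$-cycle of $H$ is the union of a path and a rich path with the same ends. So, by Claim~\ref{cl:few}, $H$ has at most $2P\cdot4n/t$ cycles of length $4$.

On the other hand, two vertices of $V_2$ have on average $\bar d=P/\binom n2$ common neighbors in $H$. By convexity, $H$ has at least $\binom n2\bar d(\bar d-1)/2=P(\bar d-1)/2$ cycles of length $4$. Comparing the two bounds gives
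\[
(1-o(1))\frac{\delta^+(G)^3}{64n^2}\le\bar d\le\frac{16n}t+1\le\frac{17n}t.
\]
Hence $t\cdot\delta^+(G)^3\le(1088+o(1))n^3$, contrary to the hypothesis.
\end{proof}

\end{document}
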